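# Greedy matching under class quotas: one double count and one differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankar, Louis, Nasre and Nimbhorkar proved two guarantees for greedy matching under group fairness quotas. The ratio is $1/(\Delta+1)$ when the classes containing each edge split into $\Delta+1$ laminar families. It is $1-1/e$ for laminar classes under random arrivals. We give short, self-contained proofs of both in the full many-to-many model, with weights in the first. The first proof is a single double count. The second uses the same count to show that the expected size $f(t)$ of the matching at time $t$ satisfies $f'\ge \mathrm{OPT}-f$. Neither uses linear programming, exchange arguments or matroid theory.

## 1. Introduction

### The theorems

We are given a simple bipartite graph between *items* and *platforms*. Let $E_v$ be the set of edges at a vertex $v$. Each vertex $v$ has *classes* $C\subseteq E_v$, each with an integer quota $q(C)\ge0$. An edge set $M$ is *feasible* if $|M\cap C|\le q(C)$ for every class $C$. OPT is the maximum weight of a feasible set.

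The overall capacity of a platform $p$ is the quota of the class $E_p$. In the *many-to-one* case, each item $a$ has the single class $E_a$, with quota 1. A family of sets is *laminar* if any two members are disjoint or nested.

**Greedy** scans the edges and accepts each one that keeps its current set feasible. Offline, it scans by nonincreasing weight, with ties broken arbitrarily. Online, the items arrive one at a time, and it scans the edges of each arriving item according to a fixed ranking of the platforms. It needs only one counter per class and runs in polynomial time.

**Theorem A** ([1, Theorems 2 and 3]). *Let $k\ge1$. Suppose that, for each edge, the classes containing it can be split into $k$ laminar families. For any nonnegative edge weights, offline Greedy obtains at least $\mathrm{OPT}/k$. With unit weights, so does online Greedy, under any arrival order.*

The statements in [1] are the case $k=\Delta+1$. This includes the many-to-one case with $\Delta\ge1$ laminar families per item and platform: the class $E_p$ can join any of those families, and $E_a$ forms one more.

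**Theorem B** ([1, Theorem 4]). *Suppose the classes of each item and of each platform form a laminar family, all weights are 1, and the items arrive in uniformly random order. Then online Greedy obtains at least $(1-1/e)\,\mathrm{OPT}$ in expectation.*

Theorem A is the central approximation result of [1], and Theorem B has the most involved proof there. The remaining headline theorem of [1], on a constant number of classes, is independent of these. We reprove it in the appendix.

### Previous proofs

**Theorem A.** The proof in [1] is an induction that inserts a greedy element into another solution and repairs the violated laminar families. The weighted case is asserted in a remark.

The general theory of Jenkyns [2] and Korte and Hausmann [3] gives the ratio $1/k$ for intersections of $k$ matroids, and reduces weighted greedy bounds to unweighted ones. The hypothesis of Theorem A is only local, since the splitting may differ from edge to edge. Mestre's theorem on $k$-extendible systems [4] covers it, but one must first verify extendibility, which is the repair step of [1]. Panda, Louis and Nimbhorkar [5] count tight constraints by dual fitting. They treat the unweighted case in which an item lies in at most $\Delta$ *classes*.

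**Theorem B.** For ordinary matchings, the bound goes back to Karp, Vazirani and Vazirani [6], with simplified proofs in [7–10]. Wang and Wong [11] and Hathcock et al. [12] give primal–dual proofs with matroid constraints on one side and unit capacities on the other. Zhang and Conitzer [13] handle constraints on both sides with a different algorithm, of water-filling type.

The only proof I know for Greedy with laminar classes on both sides is that of [1]. It uses a linear program and its dual, three dual update rules, a displacement lemma, a four-way case analysis and a gain-sharing function.

### What is new

The ratios are known. The contribution is the proofs.

* For Theorem A, we sum over the *inclusion-maximal* filled classes. This replaces both the exchange step and the induction by one line (Lemma 1). It adapts the familiar proof that a maximal matching is half-optimal.
* For Theorem B, a symmetric pair of inclusions handles item classes and platform classes together (Lemma 3). It yields one deterministic inequality, (4) below, whose expectation is $f'\ge\mathrm{OPT}-f$. There are no dual variables, prices or critical thresholds.

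Several ideas are borrowed. Summing over weight levels is standard [2, 3]. Comparing runs with and without one vertex is standard in online matching, and is done with matroid spans in [11]. The differential inequality is a continuous-time form of the recurrence of Birnbaum and Mathieu [8]. Sections 2 and 3 rely on no cited result.

## 2. Proof of Theorem A

Give both endpoints of every edge $x$ the additional class $\{x\}$, with quota 1. If a set is listed as a class more than once, use its smallest quota. Feasibility is unchanged. So are the hypotheses of both theorems, because a singleton can join any laminar family.

Say that an edge set $S$ *fills* a class $C$ if $|S\cap C|\ge q(C)$. For a family $\mathcal F$ of classes, put
$$\mathcal F(S)=\text{the union of the members of $\mathcal F$ that $S$ fills}.$$
We use three families: the item classes $\mathcal I$, the platform classes $\mathcal P$, and all classes $\mathcal C$. For each of them, $\mathcal F(S)$ grows with $S$ and contains $S$. When Greedy holds $S$, it rejects the next edge exactly when that edge lies in $\mathcal C(S)=\mathcal I(S)\cup\mathcal P(S)$.

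**Lemma 1.** *Suppose that, for each edge, the members of $\mathcal F$ containing it can be split into $k$ laminar families. If $O$ is feasible and $O\subseteq\mathcal F(S)$, then $|O|\le k|S|$.*

*Proof.* Let $C_1,\dots,C_r$ be the inclusion-maximal sets among the members of $\mathcal F$ that $S$ fills. They cover $O$. Two of them that share an edge are neither disjoint nor nested, so they cannot lie in one laminar family. Hence each edge lies in at most $k$ of them, and
$$|O|\le\sum_i|O\cap C_i|\le\sum_i q(C_i)\le\sum_i|S\cap C_i|\le k|S|.\qquad\square$$

*Proof of Theorem A.* Let $M$ be Greedy's output and let $O$ be optimal. For $t\ge0$, let $M^{>t}$ and $O^{>t}$ be their sets of edges of weight greater than $t$. Greedy scans all edges of weight greater than $t$ first, and then holds $M^{>t}$. Each of these edges, accepted or rejected, therefore lies in $\mathcal C(M^{>t})$. By Lemma 1,
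$$w(O)=\int_0^\infty|O^{>t}|\,dt\le k\int_0^\infty|M^{>t}|\,dt=k\,w(M).$$
With unit weights every scanning order is nonincreasing, which gives the online statement. $\square$

## 3. Proof of Theorem B

Now $\mathcal I$ and $\mathcal P$ are both laminar, so Lemma 1 applies to each with $k=1$. The definitions also give *locality*: whether an edge $(a,p)$ lies in $\mathcal I(S)$ depends only on $S\cap E_a$, and whether it lies in $\mathcal P(S)$ depends only on $S\cap E_p$.

**Lemma 2.** *Let $\mathcal F$ be $\mathcal I$ or $\mathcal P$. If $T$ is feasible and $T\subseteq\mathcal F(S)$, then $\mathcal F(T)\subseteq\mathcal F(S)$.*

*Proof.* Suppose $T$ fills $C\in\mathcal F$ but $C\not\subseteq\mathcal F(S)$. By laminarity, every member of $\mathcal F$ that meets $C$ and is filled by $S$ lies inside $C$. Hence $T\cap C\subseteq\mathcal F(S\cap C)$. Lemma 1 gives $|S\cap C|\ge|T\cap C|\ge q(C)$. So $S$ fills $C$, a contradiction. $\square$

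**Lemma 3.** *Let $S$ be Greedy's output on a sequence of distinct items, and let $T$ be its output on the same sequence with an item $a$ deleted, if present. Then $\mathcal P(T)\subseteq\mathcal P(S)$.*

*Proof.* Perform the two runs side by side, edge by edge, with the second skipping $E_a$. Write $S$ and $T$ for their current sets. We show that at all times
$$T\subseteq\mathcal P(S)\qquad\text{and}\qquad S\setminus E_a\subseteq\mathcal I(T).\tag{1}$$
This suffices, since by Lemma 2 it implies
$$\mathcal P(T)\subseteq\mathcal P(S)\qquad\text{and}\qquad\mathcal I(S\setminus E_a)\subseteq\mathcal I(T).\tag{2}$$

Initially (1) holds. Its right-hand sides only grow, and they contain $S$ and $T$ respectively. So we need only check an edge $x\notin E_a$ accepted by exactly one run. Take $S$ and $T$ just before $x$ is scanned, when (2) holds.

* If only the $T$-run accepts $x$, then $x\notin\mathcal I(T)$. By (2) and locality, $x\notin\mathcal I(S)$. Since the $S$-run rejects $x$, we have $x\in\mathcal P(S)$.
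* If only the $S$-run accepts $x$, then $x\notin\mathcal P(S)$. By (2), $x\notin\mathcal P(T)$. Since the $T$-run rejects $x$, we have $x\in\mathcal I(T)$.

In both cases (1) is preserved. $\square$

*Proof of Theorem B.* Fix an optimal set $O$, and write $O_a=O\cap E_a$.

**One arrival.** Suppose item $a$ arrives when Greedy holds $S$, and Greedy then accepts the set $G\subseteq E_a$. The edges of $a$ go to distinct platforms. So, by locality, an edge of $E_a\setminus\mathcal P(S)$ is either accepted or rejected because of a filled class of $a$. In both cases it lies in $\mathcal I(G)$. Lemma 1 gives
$$|G|\ge|O_a\setminus\mathcal P(S)|.\tag{3}$$

**Summing over items.** Generate the random order by giving each item $a$ an independent uniform arrival time $y_a\in[0,1]$. Define:

* $M_t$, Greedy's output on the items arriving before time $t$;
* $M_t^{-a}$, its output on the same sequence with $a$ deleted;
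* $g_a(t)$, the number of edges $a$ would receive if it arrived when Greedy held $M_t^{-a}$.

Apply (3), then Lemma 3, then Lemma 1 to the feasible set $O\cap\mathcal P(M_t)$:
$$\sum_a g_a(t)\ \ge\ \sum_a|O_a\setminus\mathcal P(M_t^{-a})|\ \ge\ |O\setminus\mathcal P(M_t)|\ \ge\ |O|-|M_t|.\tag{4}$$

**Taking expectations.** Item $a$ actually receives $g_a(y_a)$ edges. The function $g_a$ depends only on the other items' times, so it is independent of $y_a$. Therefore
$$f(t):=\mathbb E|M_t|=\sum_a\mathbb E\big[g_a(y_a)\,\mathbf 1_{y_a<t}\big]=\int_0^t\sum_a\mathbb E\,g_a(s)\,ds.$$
The integrand is continuous, because the probability that a given sequence of items is the one arriving before time $s$ is a polynomial in $s$. Hence (4) gives
$$f'(t)\ge|O|-f(t).$$
Thus $e^t\,(|O|-f(t))$ is nonincreasing. Since $f(0)=0$, we conclude that $f(1)\ge(1-1/e)|O|$. $\square$

## 4. Two extensions

**Arbitrary matroids on both sides.** Theorem B remains true if each vertex $v$ instead requires $M\cap E_v$ to be independent in a matroid on $E_v$.

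To see this, let $\mathcal I(S)$ and $\mathcal P(S)$ be the closures of $S$ in the direct sums of the item matroids and of the platform matroids. These sets contain $S$, grow with $S$, satisfy locality, and describe Greedy's rejections as before. Lemma 1 with $k=1$ becomes the fact that an independent subset of the closure of $S$ has at most $|S|$ elements. Lemma 2 holds because closure is monotone and idempotent. The rest of Section 3 is unchanged.

**Adversarial arrivals.** The ratio $1-1/e$ also holds for any fixed order of the items, provided Greedy ranks the platforms uniformly at random. The argument is the symmetry observed in [6].

Greedy's decision on $(a,p)$ is determined by its decisions on the edges $(a,p')$ with $p'$ before $p$ and the edges $(a',p)$ with $a'$ before $a$. This rule is the same whether we scan item by item or platform by platform. By induction, the two scans give the same output. The second scan is the setting of Theorem B with the two sides exchanged.

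## Appendix. A constant number of classes

**Theorem C** ([1, Theorem 1 and its formal version]). *Consider the unweighted many-to-one problem with $n$ items.*

1. *With a constant number of platforms, each having a constant number of classes, it is solvable in polynomial time.*
2. *With one platform and $\Delta$ classes besides its overall capacity, it is solvable in time $O(2^{2^\Delta}\mathrm{poly}(n))$.*
3. *With any number of such platforms, a $1/2$-approximation can be found within that time per platform.*

The proof in [1] invokes Lenstra's integer programming algorithm. Standard knapsack-style dynamic programming suffices. Here we do not add singleton classes.

*Proof.* (1) Let $c$ be the total number of platform classes. Process the items in turn, trying every assignment of the next item, including none. Keep one largest feasible set for each load vector $(|M\cap C|)_C$ over the platform classes. There are at most $(n+1)^c$ such vectors.

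(2) Items lying in the same classes are interchangeable, so there are at most $2^\Delta$ types. For a type with $m$ items, take the largest $r$ with $2^r-1\le m$. Form bundles of sizes $1,2,\dots,2^{r-1}$, and split the remaining items according to the binary expansion of their number. Each size occurs at most twice, and every number from $0$ to $m$ is the total size of some of these bundles.

Run the dynamic program on all bundles, in increasing order of size. After a bundle of size $2^j$, all remaining sizes are multiples of $2^j$. It therefore suffices to keep one largest feasible set for each vector
$$\big(\lfloor (q(C)-|M\cap C|)/2^j\rfloor\big)_C.$$
The bundles processed so far contain fewer than $2^{\Delta+j+2}$ items. So there are at most $(2^{\Delta+2}+1)^{\Delta+1}=2^{O(\Delta^2)}$ such vectors. The running time is $2^{O(\Delta^2)}\mathrm{poly}(n)$, which is within the stated bound.

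(3) Let each platform in turn take a largest feasible set of still unassigned items, and call the result $M$. Let $O$ be optimal, and let $O'\subseteq O$ consist of the edges whose items $M$ leaves unassigned. Then $|O'|\ge|O|-|M|$. Each platform $p$ could have taken $O'\cap E_p$, so $|M|\ge|O'|$. Hence $2|M|\ge|O|$. $\square$
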